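\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Cp}{{\rm C}_{\mathfrak p}}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The $L_p$ Minkowski problem for electrostatic $\pp$-capacity when $0\le p<1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{12cm}
{\bf Abstract} Zou and Xiong solved the $L_p$ Minkowski problem for $\pp$-capacity when $p>1$. We prove existence for general measures when $0\le p<1$ and $1<\pp<n$, under conditions on the mass near subspaces. In the logarithmic case these include a subspace concentration inequality with constant $(m-\pp)/(n-\pp)$. Every density in $L^{(n-1)/(n-2+p)}$ has a solution if $n+p>2$. The exponents in our conditions are optimal for the even problem. Moreover, the unconditional theorem of Zou and Xiong is false for every $p<1$ and every $1<\pp<n$.
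\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$, $n\ge2$, with unit ball $B$ and unit sphere $\Sn$. By a \emph{convex body} we mean a compact convex set with interior points. Its support function is $h_K$ and its surface area measure is $S_K$. Measures on $\Sn$ are nonzero, finite and Borel.

\subsection{The $L_p$ Minkowski problem for volume}
Lutwak \cite{Lu} asked which measures have the form $h_K^{1-p}dS_K$. For $0<p<1$, Chen, Li and Zhu \cite{CLZ} showed that every measure not concentrated on a great subsphere has this form, with $o\in K$. For $p=0$, B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} characterized the even measures by a subspace concentration condition. Liu, Lu and Sun \cite{LLS} recently did the same for the first eigenvalue, torsional rigidity and chord integrals.

\subsection{The $L_p$ Minkowski problem for $\pp$-capacity}
Let $1<\pp<n$. The $\pp$-capacity $\Cp(K)$ of a compact set is the infimum of $\int|\nabla u|^\pp$ over $u\in C_c^\infty(\R^n)$ with $u\ge1$ on $K$. Its first variation at a convex body is described by the $\pp$-capacitary measure $\mu_\pp(K,\cdot)$. Zou and Xiong \cite{ZX} introduced
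\[d\mu_{p,\pp}(K,\cdot)=h_K^{1-p}\,d\mu_\pp(K,\cdot)\]
for bodies with the origin $o$ in their interior. When $p<1$ the formula makes sense whenever $o\in K$.

\medskip\noindent{\bf $L_p$ Minkowski problem for $\pp$-capacity.} \emph{Given $\mu$, find a convex body $K\ni o$ such that $\mu_{p,\pp}(K,\cdot)$ is a positive multiple of $\mu$.}

\medskip
We call such a body a \emph{solution} for $\mu$. After a dilation the multiple is $1$ if $p+\pp\ne n$, and $\Cp(K)$ if $p+\pp=n$, as in \cite{ZX}.

The case $p=1$ is due to Jerison \cite{J}, Colesanti et al.\ \cite{CNSXYZ} and Akman et al.\ \cite{AGHLV}. For $p>1$, Zou and Xiong proved existence and uniqueness for all measures not concentrated on a closed hemisphere. Their preprint assumes $\pp\le2$ for non-discrete measures, and the published version covers $1<\pp<n$. They posed the case $p=0$ as an open problem.

For $0<p<1$ and $1<\pp<2$, Xiong, Xiong and Xu \cite{XXX} treated discrete measures without antipodal atoms. For $p=0$, Kim and Lee \cite{KL} treated discrete measures in general position. Non-discrete measures are considered in \cite{FZH} (for $0<p<1$, $1<\pp<2$) and in \cite{Ji} (for the even logarithmic problem). We have not been able to consult the exact statements of these two papers and do not use them. As Langharst and Ulivelli \cite{LU} point out, the usual variational method is obstructed by sets of zero volume and positive capacity.

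\subsection{Main results}
For a subspace $F$ put $F_r=\{\xi\in\Sn:{\rm dist}(\xi,F)\le r\}$. For $1\le m\le n-1$ put
\[\omega_m(r)=\sup_{\dim F=m}\frac{\mu(F_r)}{\mu(\Sn)},\qquad \beta_m=\frac{\pp-m}{\pp-1},\]
and let $\gamma_1(r)=r\log(1/r)$ and $\gamma_m(r)=r^{\beta_m}$ for $2\le m<\pp$. Asymptotic conditions refer to $r\to0$. \emph{All results hold for every $1<\pp<n$.}

\begin{theorem}\label{T1}
Suppose $0<p<1$ and $\mu$ is not concentrated on a great subsphere. If
\begin{equation}\label{H}
\mu(F_r)=o(r^{\beta_m-p})\quad\text{for every subspace $F$ of dimension $1\le m<\pp$,}
\end{equation}
then $\mu$ has a solution. If $\mu$ is even, it has an origin-symmetric solution.
\end{theorem}

Condition \eqref{H} is void in the dimensions with $\beta_m<p$. For $\pp\le2$ it only asks that the caps of radius $r$ about each point have mass $o(r^{1-p})$.

\begin{theorem}\label{T2}
Suppose $p=0$, $n\ge3$, and for $1\le m\le n-1$:
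\begin{enumerate}
\item[(a)] if $m<\pp$, then $\omega_m(r)\log(1/r)=o(\gamma_m(r))$;
\item[(b)] if $m=\pp$, then $\limsup\omega_m(r)\log(1/r)<\frac{\pp-1}{n-\pp}$;
\item[(c)] if $m>\pp$, then $\dfrac{\mu(F\cap\Sn)}{\mu(\Sn)}<\dfrac{m-\pp}{n-\pp}$ whenever $\dim F=m$.
\end{enumerate}
Then $\mu$ has a solution. If $\mu$ is even, it has an origin-symmetric solution, and {\rm(a)} may be weakened to $\omega_m(r)=o(r^{\beta_m})$.
\end{theorem}

\begin{corollary}\label{C3}
Suppose $0\le p<1$ and $n+p>2$. Every measure with a density in $L^{\frac{n-1}{n-2+p}}(\Sn)$ has a solution, which can be taken origin-symmetric if the measure is even.
\end{corollary}

Following \cite{BHZ}, call a proper nonzero subspace $F$ \emph{essential} for a discrete measure $\mu$ if $F\cap{\rm supp}\,\mu$ positively spans $F$. The next theorem contains the existence results of \cite{XXX,KL}.

\begin{theorem}\label{T4}
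Suppose $0\le p<1$ and $\mu$ is discrete and not concentrated on a closed hemisphere. Assume that every essential subspace $F$ satisfies $\beta_{\dim F}<p$ if $p>0$, and the inequality in {\rm(c)} if $p=0$. Then $\mu$ has a solution which is a polytope with $o$ in its interior.
\end{theorem}

One would like to remove all these hypotheses, as is possible for $p>1$ and, in the case of volume, for $0<p<1$. This cannot be done.

\begin{theorem}\label{T5}
{\rm(1)} Suppose $-\infty<p<1$, and let $v_0,\dots,v_n$ be the outer unit normals of a regular simplex. For large $A$, the measure $\sum_i\delta_{v_i}+A\delta_{-v_0}$ has no solution with $o$ in its interior.

{\rm(2)} Suppose $n=2$ and $0<p<1$. Let $\sigma$ be arc length and $e\in\mathbb S^1$. For large $A$, the measure $\sigma+A(\delta_e+\delta_{-e})$ has no solution at all, even with $o$ on the boundary.
\end{theorem}

\begin{theorem}\label{T6}
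Suppose $0\le p<1$ and $n+p>2$. In each case below there is an even measure of full support which has no origin-symmetric solution, although it satisfies the hypotheses of Theorem \ref{T1} or \ref{T2} in every dimension other than $m$.

{\rm(1)} Let $1\le m<\pp$ and $p\le\beta_m$. The measure satisfies $\omega_m(r)=O(r^{-p}\gamma_m(r))$. For $m=1$ it has a density which is bounded away from zero and lies in $L^s$ for every $1\le s<\frac{n-1}{n-2+p}$.

{\rm(2)} Let $p=0$, $m>\pp$, $3\le m\le n-1$ and $\frac{m-\pp}{n-\pp}<\tau<\frac{m+1-\pp}{n-\pp}$. The largest relative mass of an $m$-dimensional subspace is $\tau$.
\end{theorem}

Thus, for the even problem, the exponents in \eqref{H} and in Corollary \ref{C3} are optimal. For $m\ge2$ one cannot even replace $o$ by $O$ in \eqref{H}, while for $m=1$ a factor $\log(1/r)$ separates existence from our example. The constant in (c) is optimal for $m\ge3$, and for $m=2$ condition (a) already forces planes to have mass zero. The example with $m=1$ also shows that, unlike for volume, no upper bound on the masses of subspaces suffices by itself in the even logarithmic problem.

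Our conditions are not necessary, as the measure of a cube shows. We do not obtain a full characterization, and we do not discuss uniqueness.

The min-max problem we use comes from Chou and Wang \cite{CW} and Zhu \cite{Z}. The idea of excluding flat minimizers by thickening them, using a slit-plane barrier, appears for $p=1$ in \cite{AGHLV}. There any superlinear gain of capacity suffices. For $p<1$ the exact rate matters, and we show that it is $\gamma_m$. The obstruction in Theorem \ref{T6} is of Kazdan--Warner type, in the spirit of \cite{CW}.

Section 2 fixes notation and Section 3 finds the rate $\gamma_m$. Sections 4 and 5 prove existence. Theorems \ref{T5} and \ref{T6} are proved in Sections 6 and 7.

\section{\bf Preliminaries}

Throughout, $q=n-\pp$ and $\ell=\lfloor q\rfloor\le n-2$. The symbols $\lesssim$, $\gtrsim$, $\approx$ hide positive constants independent of the parameters being varied.

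\subsection{Basics of convex sets}
We refer to \cite{S}. For a subspace $E$ we write $P_E$ for the orthogonal projection, $z_E=P_Ez$, $K|E=P_EK$ and $B_E=B\cap E$. The relative boundary of $K$ is $\partial'K$. The \emph{axes} $a_1\ge\dots\ge a_n\ge0$ of a compact convex set are the semiaxes of its John ellipsoid, taken in its affine hull and padded with zeros. Up to constants depending on $n$, $a_i$ is the largest radius of an $i$-dimensional ball in the set.

Let $\Omega\subset\Sn$ be finite and not contained in a closed hemisphere. Let $\mathcal P_\Omega$ be the class of nonempty sets $\{x:x\cdot\xi\le y_\xi\text{ for }\xi\in\Omega\}$. By linear programming duality and Carath\'eodory's theorem, for $K\in\mathcal P_\Omega$ each unit vector $v$ has a representation
\begin{equation}\label{LP}
v=\sum_{\xi\in\Omega}\lambda_\xi\xi,\qquad h_K(v)=\sum_{\xi\in\Omega}\lambda_\xi h_K(\xi),\qquad 0\le\lambda_\xi\le c(\Omega).
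\end{equation}
It follows that $\mathcal P_\Omega$ is closed. It also follows, on placing $o$ in the relative interior of $K$, that the subspace $F$ normal to $K$ is positively spanned by $F\cap\Omega$.

\subsection{Basics of $\pp$-capacity}
Capacity is monotone, invariant under rigid motions and homogeneous of degree $q$. Steiner symmetrization does not increase it \cite{Sa}, so for compact convex $K$
\begin{equation}\label{proj}
\Cp(K|E)\le\Cp(K).
\end{equation}
Together with outer regularity, this makes $\Cp$ continuous on all compact convex sets. The estimate of Adams for boxes (\cite{A}; see also \cite[Chapter 10]{M}) and John's theorem give
\begin{equation}\label{box}
\Cp(K)\approx\begin{cases}a_1\cdots a_\ell\,a_{\ell+1}^{q-\ell},&q\ne\ell,\\ a_1\cdots a_\ell\,\big(1+\log(a_\ell/a_{\ell+1})\big)^{1-\pp},&q=\ell.\end{cases}
\end{equation}
In particular, $\Cp(K)>0$ exactly when $K$ has codimension less than $\pp$. In that case $K$ has a continuous equilibrium potential $u_K$. It equals $1$ on $K$ and tends to $0$ at infinity. Off $K$ it is smooth and $\pp$-harmonic, with nonzero gradient. For $0<s<1$ the set $\{u_K\ge s\}$ is a convex body with potential $\min\{1,u_K/s\}$ and capacity $s^{1-\pp}\Cp(K)$. See \cite{Le,AGHLV}.

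For a convex body, $\mu_\pp(K,\cdot)$ is the image of $|\nabla u_K|^\pp d\mathcal H^{n-1}$ under the Gauss map. We use the following facts from \cite{CNSXYZ,CS}. The measure is translation invariant, weakly continuous in $K$, and has centroid $o$. It is absolutely continuous with respect to $S_K$, and $\mu_\pp(K,\cdot)\gtrsim S_K$ for bodies in a fixed ball. For continuous $f$,
\begin{gather}
\frac d{dt}\Big|_{t=0}\Cp\{x:x\cdot\xi\le h_K(\xi)+tf(\xi)\ \forall\xi\}=(\pp-1)\int f\,d\mu_\pp(K,\cdot),\label{had}\\
q\,\Cp(K)=(\pp-1)\int h_K\,d\mu_\pp(K,\cdot).\label{poi}
\end{gather}
For every compact convex $L$ one has the Minkowski inequality
\begin{equation}\label{mink}
\frac{\int h_L\,d\mu_\pp(K,\cdot)}{\int h_K\,d\mu_\pp(K,\cdot)}\ge\Big(\frac{\Cp(L)}{\Cp(K)}\Big)^{1/q}.
\end{equation}
Consequently,
\begin{equation}\label{mink2}
\int(h_K-h_L)\,d\mu_\pp(K,\cdot)\le c(n,\pp)\,\big(\Cp(K)-\Cp(L)\big)_+.
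\end{equation}

\section{\bf The $\pp$-capacity of thin convex sets}

In this section $\dim F=m$ with $1\le m<\pp$, $E=F^\perp$, and $\beta=\beta_m$. The set $D\subset B_E$ is compact and convex with $\dim D=n-m$, and $w=1-u_D$.

\begin{lemma}\label{gap}
If $K\subset L$ are compact and convex and $\Cp(K)>0$, then
\[\Cp(L)-\Cp(K)\ge(\pp-1)\int_L|\nabla u_K|^\pp.\]
If $\pp\ge2$, then also $\Cp(L)-\Cp(K)\gtrsim\int|\nabla(u_L-u_K)|^\pp$.
\end{lemma}

\begin{proof}
Put $a=\nabla u_K$ and $b=\nabla u_L$. Since $u_L-u_K$ vanishes on $K$, the Euler equation for $u_K$ gives
\[\Cp(L)-\Cp(K)=\int\big(|b|^\pp-|a|^\pp-\pp|a|^{\pp-2}a\cdot(b-a)\big).\]
The integrand is nonnegative. It equals $(\pp-1)|a|^\pp$ almost everywhere on $L$, and it is $\gtrsim|a-b|^\pp$ if $\pp\ge2$.
\end{proof}

The function $|z_F|^\beta$ is $\pp$-harmonic off $E$, and $w\ge1-u_B\gtrsim1$ on $\partial(4B)$. By comparison,
\begin{equation}\label{low}
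w(z)\gtrsim|z_F|^\beta\qquad(z\in4B).
\end{equation}

\begin{lemma}\label{lower}
Let $D'\subset D$ be convex of dimension $n-m$. If $m=1$, assume that $D'$ is a neighborhood in $D$ of a point of $\partial'D$. Let $e\in F$ be a unit vector. If $t>0$ is small and a compact convex set $L$ contains $D$ and $D'+[o,te]$, then
\[\Cp(L)-\Cp(D)\gtrsim\gamma_m(t).\]
\end{lemma}

\begin{proof}
Let $m\ge2$, so that $\pp>2$. For $x\in D'$ the function $u_L-u_D$ vanishes at $x$, and by \eqref{low} it is $\gtrsim t^\beta$ at $x+te$. Since $\pp>m$, Morrey's inequality shows that its $\pp$-energy on $x+F$ is $\gtrsim t^{\beta\pp+m-\pp}=t^\beta$, for almost every such $x$. Integrate in $x$ and apply Lemma \ref{gap}.

Let $m=1$. There is a continuous function $V$ on $\R^2$, homogeneous of degree $1-1/\pp$, which vanishes on $(-\infty,0]\times\{0\}$ and is positive and $\pp$-harmonic elsewhere \cite{Kr,ALV}. By Hopf's lemma and homogeneity, $V(-\rho,t)\gtrsim t\rho^{-1/\pp}$ for $0<t\le\rho$.

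Take $x\in D'$ at distance $\rho\ge t$ from $\partial'D$. Let $x_1$ be a nearest point of $\partial'D$ and $v=(x_1-x)/\rho$. Comparing $w$ in $4B$ with $V((z-x_1)\cdot v,z\cdot e)$ gives $w(x+te)\gtrsim t\rho^{-1/\pp}$. By H\"older's inequality, $\int_0^t|\nabla w(x+se)|^\pp ds\gtrsim t/\rho$. The integral of $t/\rho$ over these $x$ is $\gtrsim t\log(1/t)$, and Lemma \ref{gap} applies again.
\end{proof}

The reverse estimate needs no smoothness of $\partial'D$.

\begin{lemma}\label{upper}
If $rB_E\subset D\subset B_E$ and $0<t<1/2$, then
\[\Cp(D+tB)-\Cp(D)\le c(n,\pp,r)\,\gamma_m(t).\]
\end{lemma}

\begin{proof}
We may assume that $t$ is small. For $x\in\partial'D$ and $0<\rho\le1$ put
\[W(x,\rho)=w((1+\rho)x),\qquad N(\rho)=\rho^{m-\pp-1}\int_{\partial'D}W(x,\rho)^\pp\,dx.\]
Here $dx$ is surface measure on $\partial'D$, or counting measure if $\dim D=1$.

\emph{Step 1. Pointwise bounds.} The function $w$ has convex sublevel sets and is invariant under $O(F)$, so it is nondecreasing in $|z_F|$. Let $|z-x|\le3\rho$ and let $e\in F$ be a unit vector. Then $w(z)\le w(z_E+3\rho e)$. The polygonal path from $z_E+3\rho e$ through $(1+\rho)x+3\rho e$ to $(1+\rho)x$ has length $\lesssim\rho$ and distance at least $r\rho$ from $D$. Harnack's inequality gives
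\begin{equation}\label{carl}
w(z)\lesssim W(x,\rho)\qquad(|z-x|\le3\rho).
\end{equation}

Next let $g(s)=2s^\beta-\beta s$ if $m\ge2$, and $g(s)=3s-s^2$ if $m=1$. Consider $\phi(z)=g(|z_F|)+\eps|z_E|^2$ for $|z_E|<1$ and $0<s=|z_F|<1$. Its $\pp$-Laplacian divided by $|\nabla\phi|^{\pp-2}$ is
\[(\pp-1)g''+(m-1)g'/s+O(\eps)+O(\eps^2|g''|/g'^2).\]
This equals $-(m-1)\beta/s+O(\eps s^{-\beta})$ if $m\ge2$, and $-2(\pp-1)+O(\eps)$ if $m=1$. So $\phi$ is a supersolution for a small fixed $\eps$. Now $(1-\rho)x+r\rho B_E\subset D$. Comparison with a rescaled $\phi$, together with \eqref{carl}, yields
\begin{equation}\label{decay}
w((1-\rho)x+y)\lesssim(|y|/\rho)^\beta\,W(x,\rho)\qquad(y\in F,\ |y|\le\rho).
\end{equation}
(For related estimates near flats, see \cite{Lun}.)

\emph{Step 2. An averaged bound at the edge.} Apply \eqref{poi} to the bodies $\{w\le s\}$. With $\nu$ the outer normal, we get $\int_{\{w=s\}}(z\cdot\nu)|\nabla w|^\pp\lesssim1$. Also $z\cdot\nabla w\ge0$. By the coarea formula,
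\begin{equation}\label{rel}
\int_{\{w>\eta\}}w^{-1}(z\cdot\nabla w)|\nabla w|^\pp\,dz\lesssim\log(1/\eta).
\end{equation}
By \eqref{decay} we can fix $\delta\in(0,1/4)$ such that, whenever $y\in F$, $|y|=\delta\rho$ and $\rho\le1/2$,
\[w((1-\rho)(x+y))\le\tfrac12W(x,\rho),\qquad w((1+\rho)(x+y))\ge W(x,\rho).\]
With $\psi=w^{\pp/(\pp+1)}$, H\"older's inequality gives
\[\rho^{-\pp}W(x,\rho)^\pp\lesssim\int_{1/2}^{3/2}\big|\partial_s[\psi(s(x+y))]\big|^{\pp+1}ds.\]
The integrand is bounded by a constant times that of \eqref{rel} at $z=s(x+y)$. Integrate over $x\in\partial'D$ and $\delta t\le|y|\le\delta/2$. The map $(s,x,y)\mapsto z$ is injective with Jacobian $\gtrsim1$, and $w\gtrsim t^\beta$ on its image by \eqref{low}. Since $N\lesssim1$ on $[1/2,1]$, we obtain
\begin{equation}\label{edge}
\int_t^1N(\rho)\,d\rho\lesssim\log(1/t).
\end{equation}

\emph{Step 3. A test function.} Take a cutoff $\zeta$ equal to $1$ on $D+tB$ and supported in $D+2tB$, with $|\nabla\zeta|\lesssim1/t$. The function $1-(1-\zeta)w$ is admissible for $D+tB$. By Caccioppoli's inequality,
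\[\Cp(D+tB)-\Cp(D)\lesssim t^{-\pp}\int_{D+3tB}w^\pp.\]
Put $T=3t/r$. Each point of $D+3tB$ has the form $(1-\rho)x+y$ with $-T\le\rho\le1$ and $|y|\le T$. For $\rho\ge T$ use \eqref{decay}. For $|\rho|\le T$ use \eqref{carl}, averaged over the scales in $[T,2T]$. As $\beta\pp=\beta+\pp-m$, this gives
\[t^{-\pp}\int_{D+3tB}w^\pp\lesssim t^\beta\int_T^1\rho^{1-\beta}N(\rho)\,d\rho.\]
If $m=1$, then $\beta=1$ and \eqref{edge} finishes the proof. If $m\ge2$, then \eqref{edge} bounds the last integral by a constant times $\sum_j j2^{-j(1-\beta)}<\infty$.
\end{proof}

\section{\bf An extremum problem for $\pp$-capacity}

Let $0\le p<1$, and let $\mu$ be a probability measure not concentrated on a great subsphere. Put $\varphi(s)=s^p/p$, or $\varphi(s)=\log s$ if $p=0$. For compact convex $K$ define
\[\Phi(K)=\max_{z\in K}\int\varphi(h_{K-z})\,d\mu.\]
By Fatou's lemma the integral is upper semicontinuous in $(K,z)$, so the maximum exists. If it is finite, strict concavity shows that it is attained at a single point, the \emph{center} of $K$. If $\mu$ is even and $K=-K$, the center is $o$.

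Let $\mathcal C$ be one of three classes: all compact convex sets; the origin-symmetric ones, when $\mu$ is even; or $\mathcal P_\Omega$ with $\Omega={\rm supp}\,\mu$, when $\mu$ is as in Theorem \ref{T4}.

\medskip\noindent{\bf Problem 1.} Minimize $\Phi(K)$ over $K\in\mathcal C$ subject to $\Cp(K)=1$.

\medskip
In the rest of this section $K$ is a minimizer with $\Phi(K)$ finite and center $o$, and $h=h_K$. By homogeneity, every $L\in\mathcal C$ of positive capacity satisfies
\begin{equation}\label{min}
\Phi(L)-\Phi(K)\ge\big(\varphi(\Cp(L)^{1/q})-\varphi(1)\big)\int h^p\,d\mu.
\end{equation}
Differentiating $\int\varphi(h_{K-sx})\,d\mu$ at $s=0^+$, by monotone convergence, gives
\begin{equation}\label{center}
\int h^{p-1}(-x\cdot\xi)\,d\mu(\xi)\le0\qquad(x\in K).
\end{equation}
The integrand is $+\infty$ where $h=0>x\cdot\xi$ and is read as $0$ where $h=x\cdot\xi=0$. Let $E$ be the span of $K$. If $x$ is in the relative interior, then $h-x\cdot\xi\gtrsim|\xi_E|$. Hence
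\begin{equation}\label{int}
\int_{\{\xi_E\ne o\}}h^{p-1}|\xi_E|\,d\mu<\infty.
\end{equation}

\begin{lemma}\label{EL}
If $K$ is a convex body, then $K$ is a solution for $\mu$, and $h>0$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{int}, which also shows that $h^{p-1}$ is integrable. Let $f$ be continuous, and even in the symmetric case. Let $K_t\in\mathcal C$ be defined by the inequalities $x\cdot\xi\le(1+tf(\xi))h(\xi)$, imposed only for $\xi\in\Omega$ in the discrete case. For small $|t|$ we have $K_t\subset2K$. So for $z\in K_t$, concavity and \eqref{center} give
\[\int\varphi(h_{K_t-z})\,d\mu\le\Phi(K)+\int h^{p-1}(tfh-z\cdot\xi)\,d\mu\le\Phi(K)+t\int fh^p\,d\mu.\]
By \eqref{had} and monotonicity, $\Cp(K_t)\ge1+t(\pp-1)\int fh\,d\mu_\pp(K,\cdot)+o(t)$. Insert both estimates in \eqref{min} and use both signs of $t$. We find $h^p\,d\mu=\lambda h\,d\mu_\pp(K,\cdot)$ with $\lambda>0$. Neither $\mu$ nor $\mu_{p,\pp}(K,\cdot)$ charges $\{h=0\}$, so $\mu=\lambda\mu_{p,\pp}(K,\cdot)$.
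\end{proof}

\begin{lemma}\label{full}
Under the hypotheses of Theorem \ref{T1} or \ref{T2}, a minimizer in the first or second class is a convex body. The same holds in the third class under the hypotheses of Theorem \ref{T4} with $p>0$.
\end{lemma}

\begin{proof}
Suppose $F=E^\perp$ has dimension $m\ge1$. Then $m<\pp$, because $\Cp(K)=1$. We construct $K_t\in\mathcal C$ to which Lemma \ref{lower} applies, such that
\begin{equation}\label{cost}
\Phi(K_t)\le\Phi(K)+o(\gamma_m(t)).
\end{equation}
This contradicts \eqref{min}. In each case $K_t\supset K$ and $K_t\to K$. By upper semicontinuity and uniqueness, the center $z_t$ of $K_t$ tends to $o$.

Write $\theta=|\xi_E|$. In the first two classes $\mu(F_r)=o(r^{\beta_m-p})$, and $r^{p-1}-(r+t)^{p-1}\le r^{p-1}\min\{1,t/r\}$. Therefore
\begin{align*}
J(t)&:=\int\big(\varphi(\theta+t)-\varphi(\theta)\big)d\mu\\
&=\int_0^\infty\mu(F_r)\big(r^{p-1}-(r+t)^{p-1}\big)dr=o(\gamma_m(t)).
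\end{align*}

\emph{Symmetric sets.} Take $K_t=K+tB_F$. As $h\gtrsim\theta$, we have $\Phi(K_t)-\Phi(K)\lesssim J(t)$.

\emph{General sets.} The origin may now lie on $\partial'K$, so we thicken $K$ only far from it. Choose $x_0\in\partial'K$ with $x_0/2$ in the relative interior. Let $D'$ be the intersection of $K$ with a small closed ball about $x_0$. There is $c_0>0$ such that
\begin{equation}\label{two}
h_{K-x}+h_{K-x'}=2h_{K-(x+x')/2}\ge c_0\theta
\end{equation}
for all $x\in D'$ and all $x'\in K$ near $o$. Let $K_t={\rm conv}(K\cup(D'+tB_F))$. Write $z_t=(1-\lambda)x_1+\lambda(x_2+y)$ with $x_1\in K$, $x_2\in D'$, $y\in tB_F$ and $0\le\lambda\le1$. Put
\[x'=(z_t)_E\in K,\qquad g=h_{K-x'},\qquad H=h_{K_t-z_t},\qquad U=\{h_{K_t}>h\}.\]
Then $H\le g+\lambda t+t1_U$. Since $g\ge\lambda h_{K-x_2}$, \eqref{two} gives $2g\ge\lambda c_0\theta$. At a point of $U$ we have $h_{K-x}<t$ for some $x\in D'$, so $g\ge c_0\theta-t$ there. With $M=2/c_0$, it follows that
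\[\varphi(H)\le\varphi(g)+ct\theta^{p-1}\ \text{ off }F_{Mt},\qquad H\lesssim t\ \text{ on }F_{Mt}.\]
If $p>0$, this gives $\Phi(K_t)-\Phi(K)\lesssim\int\min\{t^p,t\theta^{p-1}\}\,d\mu\lesssim J(t)$.

If $p=0$, compare instead with $g^*=h_{K-x^*}$, where $x^*=(1-t^2)x'+t^2x_0/2$. We have $g^*\ge(1-t^2)g$ and $g^*\gtrsim t^2\theta$. On $F_{Mt}$ the latter gives $\log H\le\log g^*+c\log(1/\theta)$. Hence
\[\Phi(K_t)-\Phi(K)\lesssim t^2+J(t)+\int_{F_{Mt}}\log(1/\theta)\,d\mu.\]
A dyadic decomposition and (a) show that the last term is $o(\gamma_m(t))$.

\emph{Polytopes.} Here $F$ is essential, so $p>\beta_m$. By \eqref{int}, $h>0$ on $\Omega\setminus F$, so $o$ is in the relative interior of $K$. Let $K_t=\{x:x\cdot\xi\le h(\xi)+t\text{ for }\xi\in\Omega\}$. By \eqref{LP}, $K+tB\subset K_t\subset K+ctB$. For small $t$ we have $(z_t)_E\in K$ and $|(z_t)_F|\le ct$. Thus $\Phi(K_t)-\Phi(K)\lesssim t^p=o(\gamma_m(t))$.
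\end{proof}

\section{\bf Existence of solutions when $0\le p<1$}

We normalize $\mu(\Sn)=1$. The hypotheses of Theorem \ref{T2} for $m=n-1$ prevent $\mu$ from being concentrated on a great subsphere.

\begin{proof}[\bf Proof of Theorem \ref{T1}, and of Theorem \ref{T4} for $p>0$]
Taking $z$ to be the midpoint of a diameter gives
\[\Phi(K)\gtrsim({\rm diam}\,K)^p\min_{e\in\Sn}\int|e\cdot\xi|^p\,d\mu,\]
and the minimum is positive. So a minimizing sequence is bounded after translations. Both $\Phi$ and $\Cp$ are continuous, so Blaschke's theorem yields a minimizer. Apply Lemmas \ref{full} and \ref{EL}. In the discrete case $h>0$ on $\Omega$, which means that $o$ is an interior point.
\end{proof}

For $p=0$ we use an entropy estimate of the kind introduced in \cite{BLYZ}. Let $\Cp(K)=1$, with the John ellipsoid centered at $o$. Let $\theta_k(\xi)$ be the length of the projection of $\xi$ onto the span of the $k$ longest axes. Put $g_k=\log(a_k/a_{k+1})$ for $k\le\ell$, and $g_{\ell+1}=\infty$. We have $h_K\ge a_k\theta_k$. Using the first $k$ with $\log(1/\theta_k)\le g_k$, we find
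\[\log(a_1/h_K)\le\sum_{k=1}^{\ell+1}\min\{g_k,\log(1/\theta_k)\}.\]
By \eqref{box}, $\log a_1=\sum_{k\le\ell}\kappa_k(g_k)+O(1)$, where
\[\kappa_k(g)=\frac{q-k}q\,g\quad(k<q),\qquad\kappa_k(g)=\frac{\pp-1}q\log(1+g)\quad(k=q).\]
Consequently,
\begin{equation}\label{ent}
\Phi(K)\ge\sum_{k=1}^{\ell}\kappa_k(g_k)-\sum_{k=1}^{\ell+1}\int\min\{g_k,\log(1/\theta_k)\}\,d\mu-c.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The $k$-th integral in \eqref{ent} is at most
\[\int_0^{g_k}\omega_{n-k}(e^{-s})\,ds.\]
For $k=\ell+1$ we have $1\le n-k<\pp$. So $\omega_{n-k}$ decays like a power, and this integral is bounded. For $k<q$, compactness of the Grassmannian and (c) give
\[\lim_{r\to0}\omega_{n-k}(r)=\max_{\dim F=n-k}\mu(F\cap\Sn)<\frac{q-k}q.\]
For $k=q$ we use (b). Thus, for each $k\le\ell$, the difference between $\kappa_k(g_k)$ and the $k$-th integral is bounded below and tends to infinity with $g_k$.

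Along a minimizing sequence $K_j$, then, $g_1,\dots,g_\ell$ are bounded, and $a_1\approx a_{\ell+1}\approx1$. Pass to a subsequence with $K_j\to K$, so that $\Cp(K)=1$. Let $x\in K$, choose $x_j\in K_j$ tending to $x$, and fix $0<\delta<1$. Then
\[h_{K_j-(1-\delta)x_j}=(1-\delta)h_{K_j-x_j}+\delta h_{K_j}\gtrsim\delta\,\theta_{\ell+1},\]
where $\theta_{\ell+1}$ is that of $K_j$. The power decay of $\omega_{n-\ell-1}$ makes the logarithms of these functions uniformly integrable. Hence
\[\liminf\Phi(K_j)\ge\log(1-\delta)+\int\log h_{K-x}\,d\mu.\]
Letting $\delta\to0$ and maximizing over $x$ shows that $K$ is a minimizer. Its value is finite by \eqref{ent}. Lemmas \ref{full} and \ref{EL} complete the proof. In the symmetric class only the weakened form of (a) has been used.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4} for $p=0$]
By hypothesis, essential subspaces have dimension greater than $\pp$. So every member of $\mathcal P_\Omega$ with capacity $1$ is a convex body. Take a minimizing sequence with John ellipsoids centered at $o$. We may assume that the directions of the axes converge, and that each ratio $a_k/a_{k+1}$, $1\le k<n$, is bounded or tends to infinity.

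Suppose $a_k/a_{k+1}\to\infty$, and let $F$ be the limit of the spans $F^j$ of the last $n-k$ axes. Given a unit vector $v\in F$, apply \eqref{LP} to unit vectors $v_j\in F^j$ tending to $v$. We have $h_{K_j}(v_j)\lesssim a_{k+1}$, while $h_{K_j}(\xi)\gtrsim a_k$ for $\xi\in\Omega\setminus F$. So the coefficients of these $\xi$ tend to zero, and $v$ is a nonnegative combination of $\Omega\cap F$. Hence $F$ is essential. Therefore $k<q$ and $\mu(F\cap\Sn)<(q-k)/q$, and the $k$-th integral in \eqref{ent} is at most $\mu(F\cap\Sn)g_k+c$.

In particular, $a_k/a_{k+1}$ is bounded for $k\ge q$. So we may use the true value $g_{\ell+1}=\log(a_{\ell+1}/a_{\ell+2})$ and derive \eqref{ent} with the second sum running over all $k<n$ (note that $\theta_n=1$); the terms with bounded $g_k$ are bounded. If some ratio were unbounded, we would get $\Phi(K_j)\to\infty$. Thus all ratios are bounded, and a subsequence converges to a convex body in $\mathcal P_\Omega$. Since $\Phi$ is continuous on convex bodies, the limit is a minimizer, and Lemma \ref{EL} applies.
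\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C3}]
By H\"older's inequality and the absolute continuity of the integral, $\omega_m(r)=o(r^{(1-p)(n-m)/(n-1)})$. For $m=1$ the exponent is $1-p$. For $2\le m<\pp$ it exceeds $(1-p)\beta_m\ge\beta_m-p$. For $m\ge\pp$ it is positive. So Theorem \ref{T1} or \ref{T2} applies.
\end{proof}

\section{\bf Measures without a solution}

\begin{proof}[\bf Proof of Theorem \ref{T5}(1)]
A solution with $o$ in its interior is a polytope whose facet normals are exactly $v_0,\dots,v_n,-v_0$. After a dilation, it is the part $K$ of a regular simplex of height $1$ lying within distance $t\in(0,1)$ of the base $D$ with normal $v_0$. Put $M=\mu_\pp(K,\{-v_0\})$. By symmetry, the numbers $\mu_\pp(K,\{v_i\})$, $i\ge1$, have a common value $M'$.

Since $p\ne1$, the equation forces $h_K(v_1)=\dots=h_K(v_n)$. So $o$ lies on the axis, at some height $y\in(0,t)$. Hence
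\[A=\Big(\frac{t-y}{(1-y)/n}\Big)^{1-p}\frac M{M'}\le(nt)^{1-p}\frac M{M'}.\]
Now $D\subset K\subset D+tB$. By \eqref{mink2} and Lemma \ref{upper},
\[tM\le\int(h_K-h_D)\,d\mu_\pp(K,\cdot)\lesssim t\log(2/t).\]
Formula \eqref{poi}, with the origin moved to the center of $D$, gives $tM+M'\gtrsim\Cp(D)>0$. So $M'\gtrsim1$ for small $t$. For the other $t$ the same follows from $\mu_\pp(K,\cdot)\gtrsim S_K$. Thus $A\lesssim t^{1-p}\log(2/t)$, which is bounded on $(0,1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}(2)]
Suppose there are solutions $K$ along a sequence $A\to\infty$; we omit the index. Scale so that $\max_K|x|=1$, and assume $K\to K_\infty$. Since $q<1$, we have $\Cp(K)\approx1$. Write $h=h_K$ and $\mu_{p,\pp}(K,\cdot)=\lambda\mu$, and let $t$ be the width of $K$ in the direction $e$. By \eqref{poi},
\begin{equation}\label{lam}
\lambda(1+At^p)\approx1.
\end{equation}

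Suppose $K_\infty$ is a body. Then weak continuity shows that $\mu_{p,\pp}(K_\infty,\cdot)$ is a positive multiple of $\delta_e+\delta_{-e}$. So $h_{K_\infty}(\pm e)>0$, and $K_\infty$ contains some $x\ne o$ orthogonal to $e$. The measure $\mu_\pp(K_\infty,\cdot)$ is carried by $\{\pm e\}\cup\{h_{K_\infty}=0\}$, which lies in $\{\xi:x\cdot\xi\le0\}$. This is impossible, so $K_\infty$ is a segment.

We claim that its midpoint is $o$. As $\mu_\pp(K,\cdot)$ has centroid $o$, for $x\in K$
\[\lambda\int h^{p-1}x\cdot\xi\,d\mu=-\int_{\{h=0\}}x\cdot\xi\,d\mu_\pp(K,\cdot)\ge0.\]
By concavity, $o$ maximizes $\int h_{K-z}^p\,d\mu$ over $z\in K$. Let $z$ be the center of the circumscribed rectangle with two sides orthogonal to $e$. Every closed half-plane containing $z$ contains a whole side of the rectangle, so $z\in K$. This point maximizes the contribution of the two atoms. Hence $\int h^p\,d\sigma\ge\int h_{K-z}^p\,d\sigma$. In the limit $z$ becomes the midpoint of $K_\infty$, which is the only maximizer for $\sigma$. This proves the claim.

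Choose $x^\pm\in K$ tending to the endpoints of $K_\infty$. Choose a unit normal $v$ of $[x^-,x^+]$ with $x^\pm\cdot v\ge0$ and $h(v)>0$. On the half-circle $S_+=\{\xi\cdot v\ge0\}$ we then have $h>0$ and $h(\xi)\ge\frac12{\rm dist}(\xi,\R v)$. Since $p>0$, the equation gives
\begin{equation}\label{side}
\mu_\pp(K,S_+\setminus\{\pm e\})\lesssim1.
\end{equation}

If $K_\infty$ is not orthogonal to $e$, then $h(\pm e)\gtrsim1$. By \eqref{poi}, the atoms at $\pm e$ also have bounded mass. So \eqref{mink} gives $\Cp(K+[o,sv])\le\Cp(K)+cs$ for $0<s<1$. In the limit this contradicts Lemma \ref{lower}.

Otherwise $t\to0$, and we may assume $v\to e$. Let $L$ be the projection of $K$ along $v$ onto the line $\{x\cdot e=h(e)\}$. Then $h_L\le h$ off $S_+$, and $h_L\le h+2t$ everywhere. Also $h_L(e)=h(e)$, $h_L(-e)=h(-e)-t$, and $K\subset L+2tB$. By \eqref{side}, \eqref{mink2} and Lemma \ref{upper},
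\[t\,\mu_\pp(K,\{-e\})\lesssim t\log(1/t).\]
But the left side is at least $\lambda At^p$, which is $\gtrsim t^p$ by \eqref{lam}. This is a contradiction.
\end{proof}

\section{\bf Sharpness of the conditions}

\subsection{The measures}
Fix $F$ of dimension $m$, and put $E=F^\perp$ and $k=n-m$. Let $G$ be a standard Gaussian vector, and let $T_\eps=\eps P_E+P_F$ for $0\le\eps\le1$. Define even measures $\sigma_\eps$ by
\[\int f\,d\sigma_\eps=\EE f(T_\eps G)\quad\text{for $f$ homogeneous of degree $p$.}\]
If $\dim F'=m'$, then
\begin{equation}\label{tube}
\sigma_\eps(F'_r)\lesssim\min\{1,r/\eps\}^{n-m'},\qquad\sigma_\eps(F'_r)\lesssim r^{m-m'}\ \text{ if }m'<m.
\end{equation}
Indeed, $|T_\eps G|\le|G|$. The distance from $T_\eps G$ to $F'$ is at least $\eps|G_H|$ for $H=T_\eps(F'^\perp)$, and at least $|G_H|$ for $H=F\cap F'^\perp$.

Our examples are $\mu=\int\sigma_\eps\,d\pi(\eps)$, where $\pi$ is a probability measure on $[0,\eps_0]$ and $\eps_0$ is small.

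In case (1) put $\chi(r)=r^{-p}\gamma_m(r)$, which is nondecreasing near $0$. Let $\pi([0,r])=\chi(r)/(2\chi(\eps_0))$ for $0<r<\eps_0$, and $\pi(\{\eps_0\})=1/2$. Since $n-m>\beta_m-p$, \eqref{tube} gives $\omega_m(r)=O(\chi(r))$. It also gives $\omega_{m'}(r)=O(\chi(r)\log(1/r))$ for $m'>m$, and $\omega_{m'}(r)=O(r)$ for $m'<m$. If $p=0$ and $m>1$, dominated convergence improves the last bound to $\omega_1(r)=o(r)$, because $n\ge3$ and $\pi(\{0\})=0$. These bounds imply the hypotheses in all dimensions $m'\ne m$.

For $m=1$, the density of $\sigma_\eps$ is a constant times $\eps^{1-n}|T_\eps^{-1}\xi|^{-n-p}$. Its $L^s$ norm is $\lesssim\eps^{-(n-1)(1-1/s)}$. This is $\pi$-integrable if $(n-1)(1-1/s)<1-p$, that is, if $s<\frac{n-1}{n-2+p}$. The atom at $\eps_0$ bounds the density from below.

In case (2) let $\pi=\tau\delta_0+(1-\tau)\delta_{\eps_0}$. The stated properties of $\mu$ follow from \eqref{tube} and $m\ge3$.

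\subsection{A priori estimates}
Suppose origin-symmetric solutions $K$ exist along a sequence $\eps_0\to0$; again we omit the index. Scale so that $K$ has circumradius $1$, and assume $K\to K_\infty$. Write $h=h_K$, and let $a$ and $b$ be the circumradii of $K|E$ and $K|F$. Put
\[\Lambda=a+\frac b{\eps_0}\ge1,\qquad d\nu=\frac{d\mu_\pp(K,\cdot)}{\int h\,d\mu_\pp(K,\cdot)}=\frac{h^{p-1}d\mu}{\int h^p\,d\mu},\qquad\Theta=\int|\xi_E|\,d\nu.\]
By \eqref{mink},
\begin{equation}\label{th}
\Cp(K+sB_E)\le(1+s\Theta)^q\,\Cp(K)\qquad(s>0).
\end{equation}

The set $M=T_\eps K$ has circumradius $R\approx a\eps+b$ and second axis $\gtrsim\eps a_2$. In suitable coordinates, $h_M(G)\gtrsim R|G_1|+\eps a_2|G_2|$. Thus $\EE h_M(G)^p\approx R^p$. Also $\EE|G|h_M(G)^{p-1}\lesssim R^{p-1}$ if $p>0$; for $p=0$ there is an extra factor $1+\log((a+b/\eps)/a_2)$. After multiplication by $\eps$, these bounds increase with $\eps$. Since $\pi(\{\eps_0\})\gtrsim1$, we get
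\begin{equation}\label{thb}
\Theta\lesssim\frac1\Lambda\quad(p>0),\qquad\Theta\lesssim\frac{1+\log(\Lambda/a_2)}\Lambda\quad(p=0).
\end{equation}

\begin{lemma}\label{needle}
If $p=0$ and $K_\infty$ is a segment, then it spans $E$.
\end{lemma}

\begin{proof}
Otherwise some unit vector $e\in E$ is not parallel to $K_\infty$. Let $t=a_2\to0$. Put $s=t^\alpha$ with $\alpha>0$ small and fixed, and $L=K+[-se,se]$. By \eqref{th} and \eqref{thb},
\begin{equation}\label{nd}
\Cp(L)/\Cp(K)\le1+cs\log(1/s).
\end{equation}
The axes of $L$ are, up to constants, at least $1,s,a_3,\dots,a_n$. By \eqref{box}, the left side of \eqref{nd} tends to infinity if $q>1$, and is $\gtrsim\alpha^{1-\pp}$ if $q=1$. For small $\alpha$ this is a contradiction.

If $q<1$, let $I$ be a diameter of $K$, so that $K\subset I+ctB$. Here $\beta=\beta_{n-1}\in(0,1)$, because $n\ge3$. Lemma \ref{upper} gives $\Cp(K)\le\Cp(I)+ct^\beta$. The set $L$ contains $\frac12I+[o,se']$, where $e'$ is the component of $e$ orthogonal to $I$. So Lemma \ref{lower} gives $\Cp(L)\ge\Cp(I)+c's^\beta$. This again contradicts \eqref{nd}.
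\end{proof}

Let $\dot h(\xi)$ be the left derivative of $s\mapsto h(\xi_E+s\xi_F)$ at $s=1$.

\begin{lemma}\label{pos}
The quantity $Q(\eps)=\int h^{p-1}\dot h\,d\sigma_\eps$ is nonnegative. There is $c_0>0$ such that $Q(\eps)\gtrsim b^p$ when $\eps\le c_0b$. If $p=0$, then $Q(0)=1$.
\end{lemma}

\begin{proof}
With $M=T_\eps K$ we have
\[Q(\eps)=\frac d{ds}\Big|_{s=1}\EE\varphi(h_M(G_E+sG_F))=\EE\big[(|G_F|^2-m)\,\varphi(h_M(G))\big].\]
For $y\in F$, the probability that $h_M(G_E+sy)\le r$ is even in $s$, and log-concave in $s$ by Pr\'ekopa's theorem. So it is nonincreasing for $s\ge0$, and $Q\ge0$.

The last expression is continuous and $p$-homogeneous on the origin-symmetric compact convex sets $M\ne\{o\}$. For $M\subset F$ it equals $\EE h_M(G)^p>0$. When $\eps\le c_0b$, the set $M/b$ is within $c_0$ of a subset of $F$ with circumradius $1$. Compactness finishes the proof.
\end{proof}

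\subsection{Proof of Theorem \ref{T6}(1)}
We first show that $K_\infty$ spans $E$. By Lemma \ref{needle} we may assume $p>0$ or $a_2\gtrsim1$. Then $\Theta\lesssim\Lambda^{-1/2}$ by \eqref{thb}. Letting $s\to\infty$ in \eqref{th} gives $0<\Cp(B_E)\le\Theta^q\Cp(K)$. Hence $\Lambda\lesssim1$, so $b\lesssim\eps_0$, and $\Cp(K_\infty)>0$. Thus $K_\infty\subset E$. By \eqref{th}, $\Cp(K_\infty+sB_E)\le\Cp(K_\infty)+cs$ for small $s$. Lemma \ref{lower} now forbids $\dim K_\infty<k$.

So $b\to0$, and $D=K|E$ contains a fixed ball $rB_E$. Moreover $\int h^p\,d\mu\lesssim\eps_0^p$.

Next we estimate the effect of compressing $K$ in the directions of $F$. Let $L=(I-\delta P_F)K$ with $\delta>0$ small. Take a cutoff $\zeta$ equal to $1$ on $D+bB$ and supported in $Z=D+2bB$, with $|\nabla\zeta|\lesssim1/b$. The map $\Psi(z)=z-\delta\zeta(z)z_F$ is a bi-Lipschitz homeomorphism with $|D\Psi-I|\lesssim\delta$. It sends $K$ onto $L$ and is the identity off $Z$. Test $\Cp(K)$ with $u_L\circ\Psi$. By Lemma \ref{gap}, \eqref{proj} and Lemma \ref{upper},
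\[\Cp(K)-\Cp(L)\lesssim\delta\int_Z|\nabla u_L|^\pp\lesssim\delta\big(\Cp(Z)-\Cp(D)\big)\lesssim\delta\,\gamma_m(b).\]
Insert this in \eqref{mink2}, divide by $\delta$ and let $\delta\to0$. We obtain
\[\int\dot h\,d\nu\lesssim\gamma_m(b)=b^p\chi(b).\]
On the other hand, Lemma \ref{pos} gives
\[\int\dot h\,d\nu\gtrsim\frac{b^p}{\eps_0^p}\,\pi([0,c_0b])\gtrsim\frac{b^p}{\eps_0^p}\min\Big\{1,\frac{\chi(b)}{\chi(\eps_0)}\Big\}.\]
Therefore $\max\{\eps_0^p\chi(b),\gamma_m(\eps_0)\}\gtrsim1$. Both terms tend to zero, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{T6}(2)}
Now $p=0$, $k<q$ and $1-\tau<k/q$.

\emph{Step 1. We have $b/a_k\to0$.} Suppose $k=1$. If $a_2\gtrsim1$, then $\Cp(K+sB_E)\gtrsim s\,\Cp(K)$ for $s\ge1$ by \eqref{box}. So $\Theta\gtrsim1$ by \eqref{th}, $\Lambda\lesssim1$ by \eqref{thb}, and $b\to0$. If instead $K_\infty$ is a segment, Lemma \ref{needle} gives $b\to0$. In both cases $a_1\approx1$.

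Suppose $k\ge2$. By \eqref{box}, $\Cp(K+sB_E)\gtrsim(s/a_k)\Cp(K)$ for $s\ge a_k$. So $\Theta\gtrsim1/a_k$. As $a_2\ge a_k$, \eqref{thb} gives $\Lambda/a_k\lesssim1+\log(\Lambda/a_k)$. Thus $a_k\gtrsim\Lambda\ge b/\eps_0$.

\emph{Step 2. The gradient is almost parallel to $F$.} Let $L$ be an origin-symmetric body with $L|F\subset bB$. Suppose $L\supset\rho B_{E'}$ for a $k$-dimensional subspace $E'$. Write $u=u_L$, and let $\|\cdot\|$ be the $L^\pp$ norm. We claim that
\begin{equation}\label{vert}
\|P_E\nabla u\|/\|\nabla u\|\to0\quad\text{uniformly as }b/\rho\to0.
\end{equation}
Since $P_{E'}-P_E\to0$, it suffices to prove this with $E'$ in place of $E$. By comparison, $u\le(b/|z_F|)^{(m-\pp)/(\pp-1)}$. For fixed $0<\eta<1$, the function $v=(u-\eta)_+/(1-\eta)$ is therefore supported in $\{|z_F|\le c_\eta b\}$. Poincar\'e's inequality gives $\|v\|\le c_\eta b\|\nabla u\|$.

Let $\tilde v$ be the mollification of $v$ along $E'$ at scale $\eta\rho$. Then $\tilde v=1$ on $(1-\eta)L$, and
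\[\|\nabla\tilde v\|\le\frac{\|\nabla u\|}{1-\eta},\qquad\|P_{E'}\nabla\tilde v\|\le c_\eta\frac b\rho\|\nabla u\|.\]
The function $(u+\tilde v)/2$ is admissible for $(1-\eta)L$, so $\|\nabla(u+\tilde v)/2\|^\pp\ge(1-\eta)^q\|\nabla u\|^\pp$. By uniform convexity of $L^\pp$, the ratio $\|\nabla u-\nabla\tilde v\|/\|\nabla u\|$ tends to zero with $\eta$, uniformly in $L$. This proves \eqref{vert}.

\emph{Step 3. Stretching along $E$.} Let $S=I+\delta P_E$ and $L=SK$, with $0<\delta<1$. By Steps 1 and 2, the ratio in \eqref{vert} is at most a number $\eta_0$ which is independent of $\delta$ and tends to $0$ with $\eps_0$. Testing $\Cp(K)$ with $u_L\circ S$ gives
\[\Cp(K)\le(1+\delta)^{-k}(1+\delta\eta_0)^\pp\,\Cp(L).\]
As $\delta\to0$ we have $(h_L-h)/\delta\to h-\dot h$ boundedly. So \eqref{mink} and Lemma \ref{pos} yield
\[\frac{k-\pp\eta_0}q\le\int(h-\dot h)\,d\nu=1-\tau Q(0)-(1-\tau)Q(\eps_0)\le1-\tau.\]
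For small $\eps_0$ this contradicts $1-\tau<k/q$. \qed

\section{\bf Open problems}

We do not know whether the constant in Theorem \ref{T2}(b) is optimal, or whether the logarithm can be removed from the example with $m=1$. It is also open whether the measures of Theorem \ref{T6} have non-symmetric solutions. Finally, for $n\ge3$ we ask the following.

\medskip\noindent{\bf Problem.} \emph{Suppose $0<p<1$. Is there a measure of full support which has no solution, even when the origin is allowed on the boundary?}

\end{document}
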